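# A short proof of the Ge–Hua–Zhou circle pattern theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ge, Hua and Zhou extended Thurston's circle pattern theorem to obtuse intersection angles on compact surfaces with boundary. We give a short, self-contained proof that treats Euclidean and hyperbolic geometry together. One formula for the angles of a three-circle configuration supplies the local analysis. The pattern is then found by minimizing the sum of the radii over a compact set. No convex potential, invariance of domain, degree theory or earlier circle packing theorem is used.

## 1. Introduction

### 1.1 The theorem

Let $S$ be a compact connected oriented surface, possibly with boundary. Let $\mathcal T$ be a triangulation of $S$ with vertices $V$, edges $E$, triangles $F$ and boundary vertices $V_\partial$. For $h\in\mathbb R^V$ and $A\subset V$, write $h_A=\sum_{v\in A}h_v$.

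Fix $\Theta:E\to[0,\pi)$. We assume throughout:

**(C1)** If $\Theta_1,\Theta_2,\Theta_3$ are the values of $\Theta$ on the sides of a triangle, then
$$\xi_i:=\cos\Theta_i+\cos\Theta_j\cos\Theta_k\ge0\qquad\text{for }\{i,j,k\}=\{1,2,3\}.$$

Let $\mu$ be a hyperbolic or Euclidean metric on $S$. A *circle pattern realizing* $(\mathcal T,\Theta)$ consists of circles centred at the vertices of a geodesic triangulation isotopic to $\mathcal T$, meeting at exterior angle $\Theta(e)$ along each edge $e$. In terms of the radii, this says that $e=vw$ has length $l$, where, respectively,
$$\cosh l=\cosh r_v\cosh r_w+\cos\Theta(e)\sinh r_v\sinh r_w,\qquad l^2=r_v^2+r_w^2+2\cos\Theta(e)\,r_vr_w. \tag{1}$$

We use the terminology of [GHZ].

- A closed edge path $\gamma$ is *pseudo-Jordan* if it bounds an open disk $\Omega$ that is a component of $S\setminus\gamma$. The vertices in $\Omega$ form an *enclosing set*.
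- An edge path $\gamma$ is *semi pseudo-Jordan* if, for some open arc $\lambda\subset\partial S\setminus\gamma$, the curve $\gamma\cup\lambda$ bounds such a disk $\Omega$. The vertices in $\Omega\cup\lambda$ form a *semi enclosing set*.

As in [GHZ], these paths need not be simple. The bounding curve runs once around $\Omega$, so an edge with $\Omega$ on both sides occurs twice. For a list of edges $\gamma=(e_1,\dots,e_p)$, put
$$\tau(\gamma)=\sum_{j=1}^p\big(\pi-\Theta(e_j)\big).$$

**Theorem 1** (Ge–Hua–Zhou). *Let $\varphi:V\to[0,\pi)$ vanish off $V_\partial$. Assume (C1) and the following.*

- **(GB)** *$\varphi_V>2\pi\chi(S)$ (hyperbolic case), or $\varphi_V=2\pi\chi(S)$ (Euclidean case).*
- **(C2)** *$\tau(\gamma)>2\pi$ for every pseudo-Jordan $\gamma$ with a non-empty enclosing set.*
- **(C3)** *$\varphi_W+\tau(\gamma)>\pi$ for every semi pseudo-Jordan $\gamma$ and every non-empty semi enclosing set $W$ of $\gamma$.*

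*Then $S$ has a hyperbolic (resp. Euclidean) metric, with piecewise geodesic boundary of turning angles $\varphi$, that supports a circle pattern realizing $(\mathcal T,\Theta)$. The metric and the pattern are unique up to isometry (resp. similarity).*

The case $\varphi=0$ is the main theorem of [GHZ], Theorem 0.3. The general case is their Theorem 0.9.

### 1.2 Previous work

Thurston [T] treated closed surfaces with $\Theta\le\pi/2$ by the continuity method. Colin de Verdière [CdV] introduced a convex potential, and Chow and Luo [CL] introduced the combinatorial Ricci flow. The monotonicity of the angles under (C1) is due to Zhou [Z] and Xu [X].

For obtuse angles in this setting, I know of two approaches.

- The proof in [GHZ] starts from six lemmas on three circles, with separate computations in the two geometries. It proves that the Jacobian of the curvature map is symmetric and definite, and integrates the map to a convex potential to get uniqueness. Existence then follows from properness and invariance of domain, once in each geometry.
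- Zhou [Z] proved existence on closed surfaces of genus greater than one by degree theory, deforming the problem to Thurston's theorem. His uniqueness proof uses the convex potential. Jiang, Luo and Zhou [JLZ] applied degree theory to surfaces of finite type. Degree theory also gives existence under a hypothesis weaker than (C1) [Z], which I do not address.

Elementary monotonicity proofs are known in other settings. Examples are Perron's method for tangency packings [BS, B] and for non-obtuse ideal patterns [LHQS], and the proofs for planar primal-dual packings in [BrS, FR].

### 1.3 What is new

The theorems here are those of [GHZ]. The contribution is a simpler proof, given in full in Sections 2–4.

1. **One formula replaces the local computations.** Formula (2) below holds in both geometries and depends on the radii through only two variables. A single differentiation gives monotonicity. The triangle inequalities follow from that monotonicity, and the limits of the angles are read off from the formula.
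2. **One extremal argument replaces the global machinery.** It covers both geometries, with or without boundary, and needs only that a continuous function on a compact set has a minimum. Uniqueness is a separate comparison of a few lines. The symmetry of the Jacobian is never used.

Section 5 also recovers the description of the curvature map and the flow theorems of [GHZ], again without a potential.

Several ideas are borrowed. The gluing construction, the comparison of angle sums and the Euler count for a degenerating set of vertices go back to Thurston. The area argument in Lemma 2(c) is the one used in [Z, GHZ]. The existence argument is a form of Perron's method. The device of holding a radius at a ceiling whenever its angle sum is too large is one I recall from the Brightwell–Scheinerman proof, as presented in [MT, §2.8].

## 2. One triangle

Consider a triangle with vertices $1,2,3$ and radii $r_1,r_2,r_3>0$. The side opposite $i$ carries the angle $\Theta_i$ and has the length $l_i$ given by (1). This length is positive because $\Theta_i<\pi$.

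**Lemma 2.**

**(a)** *The $l_i$ satisfy the strict triangle inequalities. They therefore determine a triangle whose angles $\theta_1,\theta_2,\theta_3$ are smooth functions of the radii.*

**(b)** *$\partial\theta_i/\partial r_j\ge0$ for $i\ne j$. At least two of the three sides $ij$ are* strict, *meaning that $\partial\theta_i/\partial r_j>0$ and $\partial\theta_j/\partial r_i>0$ for all radii.*

**(c)** *In the hyperbolic case, $\partial(\theta_1+\theta_2+\theta_3)/\partial r_i<0$.*

**(d)** *Let $r_i\to0$ for $i\in B\subset\{1,2,3\}$, while the other radii have finite positive limits. Then $\sum_{i\in B}\theta_i$ tends to $\pi-\Theta_i$ if $B=\{i\}$, and to $\pi$ if $|B|\ge2$.*

**(e)** *In the hyperbolic case, $\theta_i\to0$ as $r_i\to\infty$, uniformly in the other radii.*

*Proof.* Put $I_i=\cos\Theta_i$ and $J_i=1-I_i^2$. Let $(s_i,c_i)$ be $(\sinh r_i,\cosh r_i)$ in the hyperbolic case and $(r_i,1)$ in the Euclidean case. Then $\kappa_i=c_i/s_i$ has negative derivative in $r_i$ and tends to $\infty$ as $r_i\to0$. Set
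$$x=s_1\kappa_2+I_3c_1,\qquad y=s_1\kappa_3+I_2c_1 .$$
Let $q$ be the expression in $l_1,l_2,l_3$ that the law of cosines gives for $\cos\theta_1$. It is defined whether or not the triangle exists. We claim that, in both geometries,
$$q=\frac{xy-\xi_1}{\sqrt{(x^2+J_3)(y^2+J_2)}}. \tag{2}$$

In the hyperbolic case, the matrix $\begin{pmatrix}c_1&s_1\\ s_1&c_1\end{pmatrix}$ preserves the Lorentz product on $\mathbb R^2$. It sends $(c_2,I_3s_2)$ to $(\cosh l_3,s_2x)$, and $(c_3,I_2s_3)$ to $(\cosh l_2,s_3y)$. Comparing Lorentz products gives
$$\sinh^2l_3=s_2^2(x^2+J_3),\qquad \sinh^2l_2=s_3^2(y^2+J_2),$$
$$\cosh l_2\cosh l_3-\cosh l_1=s_2s_3(xy-\xi_1).$$
In the Euclidean case, $s_2x=r_1+I_3r_2$ and $s_3y=r_1+I_2r_3$. The same three right-hand sides then equal $l_3^2$, $l_2^2$ and $\frac12(l_2^2+l_3^2-l_1^2)$. This proves (2).

Differentiate (2), and note that $J_3I_2+\xi_1I_3=\xi_2$:
$$(x^2+J_3)^{3/2}(y^2+J_2)^{1/2}\,\frac{\partial q}{\partial x}=J_3y+\xi_1x=s_1P_3, \tag{3}$$
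where
$$P_k:=\xi_j\kappa_i+\xi_i\kappa_j+J_k\kappa_k\qquad(\{i,j,k\}=\{1,2,3\}).$$
Likewise, $\partial q/\partial y$ is a positive multiple of $P_2$.

By (C1), each $P_k$ is either always positive or identically zero. At most one of them is zero. Indeed, $P_2=P_3=0$ would force $\Theta_2=\Theta_3=0$ and $0=\xi_1=I_1+1$, contrary to $\Theta_1<\pi$.

(a) Shrink $r_2$ and $r_3$ to $0$. Then $x$ and $y$ increase to $\infty$, so $q$ increases strictly, and its limit is $1$ by (2). Hence $q<1$ at the start, which means $l_1>|l_2-l_3|$. Now permute the indices.

(b) We now know that $q=\cos\theta_1$. The radius $r_2$ enters (2) only through $x$, and $\partial x/\partial r_2<0$. So $\partial\theta_1/\partial r_2$ is a positive multiple of $P_3$. In general, $\partial\theta_i/\partial r_j$ is a positive multiple of $P_k$.

(c) Increase $r_1$. The side $l_1$ stays fixed. By (b), the adjacent angles $\theta_2,\theta_3$ have non-negative derivatives, not both zero. As a function of these two angles, the area has positive partial derivatives, namely $\cosh l_3-1$ and $\cosh l_2-1$ (use polar coordinates at vertices $2$ and $3$). So the area $\pi-\theta_1-\theta_2-\theta_3$ has positive derivative.

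(d) If $B=\{1\}$, then $(x,y)\to(I_3,I_2)$, so $q\to-I_1$. If $B\supset\{2,3\}$, then $l_1\to0$ while $l_2,l_3$ stay bounded. The area then tends to $0$, and $\theta_1+\theta_2+\theta_3\to\pi$. If $B=\{2,3\}$, then in addition $x,y\to\infty$, so $\theta_1\to0$.

(e) Since $\kappa_2>1$ and $I_3>-1$, we have $x>\sinh r_1+I_3\cosh r_1\to\infty$ as $r_1\to\infty$. The same holds for $y$, so $q\to1$ uniformly. ∎

## 3. Prescribing the angle sums

Given $r\in(0,\infty)^V$, glue the triangles of Lemma 2 according to $\mathcal T$. Let $\sigma_v(r)>0$ be the sum of the angles at $v$. In the Euclidean case, $\sigma$ is invariant under scaling of $r$.

For $A\subset V$, let $f(A)$ be the number of triangles with a vertex in $A$. For each triangle with exactly one vertex in $A$, list the side opposite that vertex, and call this list $L(A)$. Put
$$b(A)=\pi f(A)-\sum_{e\in L(A)}\Theta(e).$$
Call $A$ a *test set* if $A\neq\emptyset$ and, in the Euclidean case only, $A\ne V$.

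**Theorem 3.** *The map $\sigma$ is injective (up to scaling in the Euclidean case). Its image consists of the $\alpha\in(0,\infty)^V$ such that $\alpha_A<b(A)$ for every test set $A$ and, in the Euclidean case, $\alpha_V=\pi|F|$.*

*Proof.* Let $G$ be the graph on $V$ formed by the edges that are strict in some triangle. It contains two sides of every triangle, so it is connected. Summing Lemma 2(b), (c), (d) over the triangles gives three facts.

- **(M)** $\partial\sigma_v/\partial r_w\ge0$ for $v\ne w$, strictly if $vw$ is an edge of $G$.
- **(T)** $\partial\sigma_V/\partial r_w<0$ in the hyperbolic case, and $\sigma_V=\pi|F|$ in the Euclidean case.
- **(L)** If $r$ tends to a point of $[0,\infty)^V$ with zero set $A$, then $\sigma_A(r)\to b(A)$.

**Existence.** Let $\alpha$ satisfy the stated conditions. In the Euclidean case let $R=1$. In the hyperbolic case, use Lemma 2(e) to choose $R$ such that $r_v\ge R$ implies $\sigma_v(r)<\alpha_v$. Let
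$$X=\{r\in(0,R]^V:\ \sigma_v(r)\le\alpha_v\ \text{ whenever }\ r_v<R\},$$
where in the Euclidean case we also require $\max_v r_v=R$. The set $X$ contains $(R,\dots,R)$ and is closed in $(0,R]^V$.

In fact $X$ is compact. Otherwise a sequence in $X$ would converge to a point of $[0,R]^V$ whose zero set $A$ is a test set. Along this sequence we would eventually have $\sigma_A\le\alpha_A$. Then (L) would give $b(A)\le\alpha_A$, contrary to hypothesis.

Let $r$ minimize $\sum_v r_v$ on $X$, and suppose that $\sigma(r)\ne\alpha$. Then $\sigma_v(r)<\alpha_v$ for some $v$. In the hyperbolic case this holds because $\sigma\le\alpha$ on $X$. In the Euclidean case it holds because $\sigma_V=\alpha_V$, which also gives another vertex $w$ with $\sigma_w(r)>\alpha_w$, and hence $r_w=R$.

Decrease $r_v$ slightly. The inequality $\sigma_v<\alpha_v$ persists, and by (M) no other angle sum increases. In the Euclidean case the maximum radius is still $r_w=R$. So we remain in $X$, contradicting minimality. Hence $\sigma(r)=\alpha$.

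**Comparison.** For every test set $A$,
$$r'>r\ \text{on }A\ \text{ and }\ r'\le r\ \text{off }A\quad\Longrightarrow\quad\sigma_A(r')<\sigma_A(r). \tag{4}$$
Indeed, $\partial\sigma_A/\partial r_w\ge0$ for $w\notin A$, by (M). For $w\in A$, (T) and (M) give
$$\frac{\partial\sigma_A}{\partial r_w}=\frac{\partial\sigma_V}{\partial r_w}-\frac{\partial\sigma_{V\setminus A}}{\partial r_w}\le0 .$$
This is strict for some $w\in A$: take any $w$ in the hyperbolic case, and one with a $G$-neighbour outside $A$ in the Euclidean case. Integrating along the segment from $r$ to $r'$ gives (4).

**Uniqueness.** Let $\sigma(r)=\sigma(r')$. In the Euclidean case, rescale so that $r$ and $r'$ agree at one vertex. By (4), the set $\{v:r'_v>r_v\}$ is not a test set, so it is empty. By symmetry, $r=r'$.

**Necessity.** Shrink the radii on a test set $A$ to $0$. By (4) and (L), $\sigma_A$ increases strictly to $b(A)$. So $\sigma_A(r)<b(A)$. ∎

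## 4. Proof of Theorem 1

Put $\alpha_v=2\pi$ at interior vertices and $\alpha_v=\pi-\varphi_v>0$ at boundary vertices. If $\sigma(r)=\alpha$, the glued metric is smooth in the interior and has boundary turning angles $\varphi$. The circles of radii $r_v$ then realize $(\mathcal T,\Theta)$. Conversely, by (1), every metric and pattern as in Theorem 1 arises in this way from its radii. So it suffices to check the conditions of Theorem 3.

For a compact triangulated surface with $f$ triangles, $i$ interior vertices and $n$ boundary edges, Euler's formula reads
$$f=2i+n-2\chi. \tag{5}$$
Applied to $S$, it gives
$$b(V)-\alpha_V=\pi|F|-\alpha_V=\varphi_V-2\pi\chi(S). \tag{6}$$
Thus (GB) is exactly the condition for $A=V$.

It remains to show that $\alpha_A<b(A)$ when $\emptyset\ne A\ne V$. Both sides are additive over the components of the subgraph of $\mathcal T$ spanned by $A$, so we may assume this subgraph is connected.

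**Case 1: $L(A)$ is empty.** A triangle that meets $A$ then has at least two vertices in $A$, so every triangle sharing a side with it also meets $A$. Hence all triangles meet $A$, and $b(A)=\pi|F|\ge\alpha_V>\alpha_A$.

**Case 2: $L(A)$ has $p\ge1$ entries.** Take disjoint copies of the triangles that meet $A$. Glue them along those interior edges of $\mathcal T$ that have an end in $A$. The result is a compact connected surface $D$, which contains the whole star of each vertex of $A$.

Let $\lambda\subset\partial S$ be the union of $A\cap V_\partial$ and the open boundary edges with an end in $A$. It consists of $m\ge0$ open arcs and possibly some circles, so it has $|A\cap V_\partial|+m$ edges. The boundary edges of $D$ are these edges and the $p$ entries of $L(A)$. Every vertex of $A\setminus V_\partial$ is interior to $D$. So (5) gives
$$f(A)\ge2|A\setminus V_\partial|+|A\cap V_\partial|+m+p-2\chi(D),$$
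that is,
$$b(A)-\alpha_A\ \ge\ \varphi_A+\tau(L(A))+\pi\big(m-2\chi(D)\big). \tag{7}$$
Since $\tau(L(A))>0$ and $\partial D\neq\emptyset$, the right side is positive, except possibly when $D$ is a disk and $m\le1$.

In that remaining case, $\partial D$ is a single circle containing the entries of $L(A)$, so $\lambda$ contains no circle. The natural map $D\to S$ embeds the interior of $D$ as an open disk $\Omega$ and sends $\partial D$ onto the frontier of $\Omega$.

- If $m=0$, then $L(A)$ is a pseudo-Jordan curve, and the enclosing set given by $\Omega$ contains $A$. The right side of (7) is positive by (C2).
- If $m=1$, then $L(A)$ is a semi pseudo-Jordan path, closed up by $\lambda$. The semi enclosing set $W$ contains $A$ and has the same boundary vertices, so $\varphi_W=\varphi_A$. The right side of (7) is positive by (C3).

This proves Theorem 1. ∎

## 5. The other main results of Ge–Hua–Zhou

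Nothing in this section is needed for Theorem 1.

### 5.1 The curvature map

Given $\alpha\in\mathbb R^V$, put $K_v=2\pi-\alpha_v$ at interior vertices and $K_v=\pi-\alpha_v$ at boundary vertices. Let $U$ be the union of the open cells with a vertex in $A$, and let it contain $e_o$ interior edges and $e_\partial$ boundary edges. Counting sides gives $3f(A)=2e_o+e_\partial+|L(A)|$. Counting open cells, as in [GHZ], gives
$$\chi(U\setminus\partial S)=|A\setminus V_\partial|-e_o+f(A),\qquad\chi(U\cap\partial S)=|A\cap V_\partial|-e_\partial .$$
Therefore
$$b(A)-\alpha_A=K_A+\tau(L(A))-2\pi\chi(U\setminus\partial S)-\pi\chi(U\cap\partial S).$$
So Theorem 3 is exactly Theorems 0.4 and 0.5 of [GHZ].

In the Euclidean case, positivity of $\alpha$ follows from the other conditions, because $\alpha_{V\setminus\{v\}}<b(V\setminus\{v\})\le\pi|F|=\alpha_V$.

### 5.2 Necessity of the hypotheses

**Proposition 4.** *Under (C1), if the pattern in Theorem 1 exists, then (GB), (C2) and (C3) hold.*

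*Proof.* Let $\alpha$ be as in Section 4. Condition (GB) follows from (6) and Theorem 3.

Let $\gamma$ have $p$ edges and be pseudo-Jordan ($m=0$) or semi pseudo-Jordan ($m=1$), with non-empty (semi) enclosing set $W$. Cutting along $\gamma$ gives a triangulated closed disk with interior $\Omega$. If it has $f$ triangles, then (5) gives
$$\pi f=\alpha_W+\varphi_W+\pi(p+m-2).$$

In each of these triangles, the angles at vertices of $W$ sum to at most $\pi-\sum\Theta(e)$, where $e$ runs over the sides on $\gamma$. To see this, note that no vertex of $\gamma$ lies in $W$.

- With no side on $\gamma$, the bound is clear.
- With one side, it follows from $\theta_i<\pi-\Theta_i$, which is Theorem 3 for a single triangle.
- With two sides, it says $\Theta_1+\Theta_2\le\pi$. This holds because $(I_1+I_2)(1+I_3)=\xi_1+\xi_2\ge0$.
- Three sides would force $W=\emptyset$.

Some triangle has vertices both in and out of $W$, and for it the bound is strict. Summing gives $\alpha_W<\pi f-\sum_{e\in\gamma}\Theta(e)$, that is, $\varphi_W+\tau(\gamma)>(2-m)\pi$. ∎

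### 5.3 The combinatorial Ricci flow

Put $u_v=\log\tanh(r_v/2)$ in the hyperbolic case and $u_v=\log r_v$ in the Euclidean case. The Chow–Luo flow with target $\alpha$ is $\dot u=\sigma-\alpha$.

**Theorem 5.** *Assume $\alpha>0$ in the hyperbolic case and $\alpha_V=\pi|F|$ in the Euclidean case. For any initial radii, the flow exists for all $t\ge0$. The radii converge in $(0,\infty)^V$ if and only if $\alpha$ is in the image of $\sigma$. In that case they converge exponentially fast to a solution of $\sigma(r)=\alpha$.*

*Proof.* The velocity $\dot u$ is bounded. In the hyperbolic case, $r_v$ decreases whenever $r_v\ge R$, with $R$ as in Section 3, so the radii are bounded above. Hence the flow exists for all time. If $u$ converges, then so does $\dot u=\sigma-\alpha$, and its limit must be $0$.

Conversely, let $\sigma(u^*)=\alpha$ and put $z=u-u^*$. In the Euclidean case $z_V$ is constant, and we scale the solution so that $z_V=0$. We have $\dot z=Mz$, where $M(t)$ is the average of the matrix $(\partial\sigma_v/\partial u_w)$ over the segment $[u^*,u(t)]$. Its off-diagonal entries are non-negative by (M).

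In the hyperbolic case, the column sums of $M$ are negative by (T). So, for almost every $t$,
$$\frac d{dt}\sum_v|z_v|=\sum_{v,w}\operatorname{sgn}(z_v)M_{vw}z_w\le\sum_w\Big(\sum_vM_{vw}\Big)|z_w|\le0 .$$
In the Euclidean case, the column sums vanish by (T) and the row sums vanish by scale invariance. So
$$\frac d{dt}\sum_vz_v^2=-\sum_{v,w}M_{vw}(z_v-z_w)^2\le0 .$$

Thus $z$ is bounded. Together with the upper bound on the hyperbolic radii, this confines all the segments to one compact subset of the domain. Hence there is $c>0$ such that, for all $t$, the column sums are at most $-c$ (hyperbolic case), or $M_{vw}\ge c$ on the edges of $G$ (Euclidean case). Since $G$ is connected, the form $\sum_{vw\in G}(z_v-z_w)^2$ is positive definite on $\{z_V=0\}$. In both cases, Gronwall's inequality gives exponential decay of $z$. ∎

Theorems 3 and 5, with §5.1 and Proposition 4, give all the assertions of Theorems 0.7 and 0.8 of [GHZ].

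## References

- **[B]** P. L. Bowers, *The upper Perron method for labelled complexes with applications to circle packings*, Math. Proc. Cambridge Philos. Soc. 114 (1993).
- **[BrS]** G. R. Brightwell and E. R. Scheinerman, *Representations of planar graphs*, SIAM J. Discrete Math. 6 (1993).
- **[BS]** A. F. Beardon and K. Stephenson, *The Schwarz–Pick lemma for circle packings*, Illinois J. Math. 35 (1991).
- **[CdV]** Y. Colin de Verdière, *Un principe variationnel pour les empilements de cercles*, Invent. Math. 104 (1991).
- **[CL]** B. Chow and F. Luo, *Combinatorial Ricci flows on surfaces*, J. Differential Geom. 63 (2003), 97–129.
- **[FR]** S. Felsner and G. Rote, *On primal-dual circle representations*, Symposium on Simplicity in Algorithms (SOSA 2019), article 8.
- **[GHZ]** H. Ge, B. Hua and Z. Zhou, *Circle patterns on surfaces of finite topological type*, arXiv:1909.03419. Theorem numbers refer to the arXiv text.
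- **[JLZ]** Y.-P. Jiang, Q. Luo and Z. Zhou, *Circle patterns on surfaces of finite topological type revisited*, Pacific J. Math. 306 (2020), 203–220.
- **[LHQS]** L. Li, J. Hu, Y. Qi and Y. Sun, *Perron's method and spherical ideal circle patterns with prescribed total geodesic curvatures*, arXiv:2603.27363.
- **[MT]** B. Mohar and C. Thomassen, *Graphs on Surfaces*, Johns Hopkins University Press, 2001.
- **[T]** W. P. Thurston, *The Geometry and Topology of Three-Manifolds*, Princeton lecture notes, Chapter 13.
- **[X]** X. Xu, *Rigidity of inversive distance circle packings revisited*, arXiv:1705.02714.
- **[Z]** Z. Zhou, *Circle patterns with obtuse exterior intersection angles*, arXiv:1703.01768.
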